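# Central twists of local shtuka spaces by multiplying period matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen proved that twisting a local shtuka datum by a central cocharacter replaces the shtuka space by its contracted product with the shtuka space of the centre. We give a short proof for every connected reductive group. A point of a shtuka space is a solution of $\varphi(g)=gb$, the isomorphism is $(g,z)\mapsto gz$, and its inverse is division by one explicit infinite product. The same product gives the Weil group action in Nguyen's application to Rapoport–Zink spaces.

## 1. Introduction

Let $L=\breve{\mathbb Q}_p$, with Frobenius $\sigma$. Put $C=\mathbb C_p$ and $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$.

Let $G$ be a connected reductive group over $\mathbb Q_p$, let $b\in G(L)$, and let $\mu$ be a conjugacy class of cocharacters of $G$. Let $Z$ be the connected centre of $G$, let $\lambda\in X_*(Z)$, and let $c\in Z(L)$ represent the unique class in $B(Z,\lambda)$. Fix any finite extension $E\subset C$ of $\mathbb Q_p$ over which $\mu$ and $\lambda$ are defined. Shtuka spaces are taken at infinite level, over $\operatorname{Spd}\breve E$.

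**Theorem** (Nguyen [N, Théorème 1.1]). *There is an isomorphism of pro-étale sheaves*

$$\operatorname{Sht}(G,\mu,b)\times^{\underline{Z(\mathbb Q_p)}}\operatorname{Sht}(Z,\lambda,c)\ \xrightarrow{\ \sim\ }\ \operatorname{Sht}(G,\mu\lambda,bc)$$

*which is $G(\mathbb Q_p)\times J_b(\mathbb Q_p)$-equivariant and commutes with the descent data.*

The left side is the sheaf quotient of the fibre product over $\operatorname{Spd}\breve E$ by $(g,z)\sim(ga,a^{-1}z)$, for $a\in\underline{Z(\mathbb Q_p)}$.

### Previous work

Rapoport and Zink [RZ] asked whether central twists of basic local Shimura varieties are Galois twists of each other. They treated the Drinfeld and Lubin–Tate data, including integral models at maximal level. For the zero-dimensional case, see Chen [Ch], Rapoport–Viehmann [RV] and Pappas–Rapoport [PR, §3.1.3].

Nguyen's proof [N, §§4–6] uses contracted products of torsors on the Fargues–Fontaine curve. Its final section is written for split $G$. Imai [I] also constructs a twist morphism by twisting bundles, for modifications between two arbitrary $G$-bundles, and uses it to compare cohomology.

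The argument with bundles needs to know that $\operatorname{Sht}(Z,\lambda,c)$ has points. In [N] this is taken as known from the theory of $G$-bundles on the curve. It is an essential part of the theorem, as the case $(G,\mu,b)=(Z,\lambda^{-1},c^{-1})$ shows.

### What is new

The contribution of this paper is the proof. We work on the cover $Y_S$ of the curve, where all the bundles involved are trivial by definition. The steps of [N] are replaced as follows.

| In [N] | Here |
|---|---|
| Contracted products of torsors and their associativity (5.1–5.3) | The group law of $G$ |
| Types computed by irreducible representations and Beauville–Laszlo gluing (5.4) | $\lambda(\xi)$ is central |
| Compatibility of descent data (6.2) | $\varphi(gz)=\varphi(g)\varphi(z)$ |
| Inverse built from triples of modifications (5.6, 6.3) | $h=(hz^{-1})z$ |
| Existence of modifications for $Z$, taken as known | Proved by an explicit product |

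We use no classification of bundles, no slope theory and no representability theorem. No hypothesis on $G$ or $b$ is needed beyond those above.

The map itself is Nguyen's, written in coordinates. Describing infinite-level spaces by periods is familiar from Scholze–Weinstein [SW1]. The infinite product is a Weierstrass product of Fargues and Fontaine [FF], and the passage through $\operatorname{Res}_{E/\mathbb Q_p}\mathbb G_m$ follows Kottwitz [K].

Beyond the definitions, the proof uses two standard facts. The first defines $B(Z,\lambda)$, and the second computes the global functions on the curve.

**(A)** [K, §2]. For tori $T$ over $\mathbb Q_p$ there is a functorial isomorphism

$$\kappa:T(L)/\{\sigma(y)y^{-1}:y\in T(L)\}\xrightarrow{\ \sim\ }X_*(T)_\Gamma,$$

which for $\mathbb G_m$ is the $p$-adic valuation. The hypothesis on $c$ means that $\kappa(c)=[\lambda]$.

**(B)** [FS, Proposition II.2.5(ii)]. With the notation of §2, $\mathcal O(Y_S)^{\varphi=1}=C^0(|S|,\mathbb Q_p)$.

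## 2. The definition in coordinates

Let $S^\sharp=\operatorname{Spa}(R^\sharp,R^{\sharp+})$ be affinoid perfectoid over $\breve E$. Let $S=\operatorname{Spa}(R,R^+)$ be its tilt and $\varpi\in R$ a pseudo-uniformizer. Frobenius $\varphi$ acts freely and properly discontinuously on

$$Y_S=\operatorname{Spa}W(R^+)\setminus\{p[\varpi]=0\},$$

and the quotient is the curve $X_S$. A generator $\xi$ of the kernel of $\theta:W(R^+)\to R^{\sharp+}$ cuts out $S^\sharp$ as a closed Cartier divisor in $Y_S$ [SW2, §11.3]. Let $\Delta$ be the sum of its disjoint $\varphi$-translates, and put

$$A_S=\bigcup_{m\ge0}H^0(Y_S,\mathcal O(m\Delta)).$$

This is an $L$-algebra on which $\varphi$ acts $\sigma$-linearly. At each geometric point of $S^\sharp$, expansion along the divisor gives a map from $A_S$ to the field $B_{\rm dR}$ of that point.

By definition, $\operatorname{Sht}(G,\mu,b)$ is the sheaf of modifications $\mathcal E_b\dashrightarrow\mathcal E_1$ on $X_S$ that are meromorphic along $S^\sharp$ and bounded by $\mu$ [SW2, §23.3]. The formulation on the schematic curve in [N] is equivalent, by GAGA [FS, §II.2].

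For a representation $V$ of $G$, the bundle $\mathcal E_b(V)$ is defined by descending $V\otimes\mathcal O_{Y_S}$ along $b\varphi$. So a modification is a family of automorphisms of the modules $V\otimes A_S$, functorial and compatible with tensor products, that carries $b\varphi$ to $\varphi$. Such a family is an element $g\in G(A_S)$ with $g\circ b\varphi=\varphi\circ g$. Thus

$$\operatorname{Sht}(G,\mu,b)(S)=\{g\in G(A_S):\ \varphi(g)=gb,\ \ g\text{ has type}\le\mu\}.\tag{1}$$

Here "type $\le\mu$" means that, at every geometric point,

$$g\in\bigcup_{\mu'\le\mu}G(B_{\rm dR}^+)\,\mu'(\xi)\,G(B_{\rm dR}^+).$$

For the torus $Z$ the condition is simply $z\in\lambda(\xi)Z(B_{\rm dR}^+)$.

Our sign is the one that matches the condition $[b]\in B(G,\mu)$ under (A). For example, for $\mathbb G_m$ and $b=p$, Fontaine's period $\log[\varepsilon]$ solves $\varphi(g)=pg$ and has a simple zero. Writing $\mu(\xi)^{-1}$, as in [N], requires the opposite sign for $\kappa$ and only renames $\mu,\lambda$ as their inverses.

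An element $(\gamma,j)\in G(\mathbb Q_p)\times J_b(\mathbb Q_p)$ acts by $g\mapsto\gamma gj^{-1}$, where

$$J_b(\mathbb Q_p)=\{j\in G(L):jb=b\sigma(j)\}.$$

The descent map of [N, §4] is composition with the isomorphism $b:\mathcal E_{\sigma(b)}\to\mathcal E_b$. In coordinates it is

$$\operatorname{Sht}(G,\mu,b)\to\operatorname{Sht}(G,\mu,\sigma(b)),\qquad g\mapsto gb=\varphi(g).\tag{2}$$

If $f$ is the residue degree of $E$, the Weil descent datum to $E$ is the iterate $g\mapsto\varphi^f(g)$.

## 3. Proof of the theorem

**Lemma 1.** *For the trivial cocharacter and $c=1$, we have $\operatorname{Sht}(Z,1,1)=\underline{Z(\mathbb Q_p)}$.*

*Proof.* By (1), a point is a homomorphism $\mathbb Q_p[Z]\to A_S^{\varphi=1}$ whose values lie in $B_{\rm dR}^+$ at every geometric point. By (B), it suffices to show that each such value $u$ has no poles.

Suppose that $u$ has poles of order at most $m$, with $m\ge1$. The restriction of $\xi^mu$ to $S^\sharp$ vanishes at every geometric point. It is therefore zero, since $R^\sharp$ is uniform. So the pole along $S^\sharp$ has order at most $m-1$. By $\varphi$-invariance the same holds along all of $\Delta$, and we conclude by induction. ∎

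**Lemma 2.** *The space $\operatorname{Sht}(Z,\lambda,c)$ has a point over $C$.*

*Proof.* Take $S^\sharp=\operatorname{Spa}(C,\mathcal O_C)$. Write $Y=Y_S$ and $A=A_S$, and let $\infty\in Y$ be the point $S^\sharp$.

*Step 1: a function with one orbit of simple zeros.* Let $\pi$ be a uniformizer of $E$, let $E_0$ be its maximal unramified subfield, and let $q=p^f$. Put

$$\mathbf W=W(\mathcal O_{C^\flat})\otimes_{\mathcal O_{E_0}}\mathcal O_E,\qquad \Phi=\varphi^f\otimes1,\qquad Y'=Y\otimes_{E_0}E.$$

The ring $\mathbf W$ is $\pi$-adically complete. A bar denotes reduction to $\mathbf W/\pi=\mathcal O_{C^\flat}$. Take $\varpi=(\pi,\pi^{1/p},\dots)$. Then $\eta=\pi-[\varpi]$ generates the kernel of $\theta:\mathbf W\to\mathcal O_C$. So $\eta$ has a single, simple zero on $Y'$, at the point $\infty'$ above $\infty$ given by the inclusion $E\subset C$.

There is an $x\in\mathbf W$ with

$$\Phi(x)=\eta x,\qquad \bar x\ne0.$$

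Indeed, $C^\flat$ is algebraically closed, so we can start with any $x$ such that $\bar x^{\,q-1}=\bar\eta$. If $\Phi(x)-\eta x=\pi^ka$ with $k\ge1$, replace $x$ by $x+\pi^k[e]$, where $e^q-\bar\eta e+\bar a=0$. The error is then divisible by $\pi^{k+1}$, and the process converges.

Since $\Phi^k(\eta)\to\pi$ on every affinoid of $Y'$, we can define

$$t=x\prod_{k\ge0}\frac{\Phi^k(\eta)}{\pi}=\lim_{k\to\infty}\pi^{-k}\Phi^k(x)\ \in\mathcal O(Y').\tag{3}$$

The second expression shows that $\Phi(t)=\pi t$. For every $N\geq 0$ we also have

$$t=\pi^{-N}\Phi^{-N}(x)\ \cdot\prod_{-N\le k<N}\Phi^k(\eta)\ \cdot\prod_{k\ge N}\frac{\Phi^k(\eta)}{\pi}.$$

Fix an affinoid $U\subset Y'$. For large $N$ the last factor is a unit on $U$, because it tends to $1$. So is the first factor, because

$$\Phi^{-N}(x)\in[\bar x^{1/q^N}]+\pi\mathbf W$$

and $|\pi|^{q^N}<|[\bar x]|$ throughout $U$ for large $N$. Hence the zeros of $t$ are simple and form exactly the $\Phi$-orbit of $\infty'$.

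*Step 2: the torus $T=\operatorname{Res}_{E/\mathbb Q_p}\mathbb G_m$.* The group $X_*(T)$ is the permutation $\Gamma$-module on the embeddings $E\to C$. Let $\lambda_0$ be the basis element given by the inclusion.

The space $Y\otimes_{\mathbb Q_p}E$ is a disjoint union of $f$ translates of $Y'$, permuted cyclically by $\varphi$. On it, consider the function $\tilde t=(t,\varphi(t),\dots,\varphi^{f-1}(t))$. It satisfies

$$\varphi(\tilde t)=c_0\tilde t,\qquad c_0=(\pi,1,\dots,1)\in(L\otimes_{\mathbb Q_p}E)^\times=T(L).$$

Its zeros are simple and form the $\varphi$-orbit of $\infty'$. They all lie above $\Delta$, so $\tilde t\in(A\otimes_{\mathbb Q_p}E)^\times=T(A)$. The only one above $\infty$ is $\infty'$, so $\tilde t$ has type $\lambda_0$.

Moreover $\kappa(c_0)=[\lambda_0]$. Indeed, the norm $T\to\mathbb G_m$ identifies $X_*(T)_\Gamma$ with $\mathbb Z$ and sends $[\lambda_0]$ to $1$. It sends $c_0$ to $N_{E/E_0}(\pi)$, which has valuation $1$.

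*Step 3: the torus $Z$.* Since $\lambda$ is defined over $E$, there is a unique homomorphism $r:T\to Z$ over $\mathbb Q_p$ with $r\circ\lambda_0=\lambda$. By (A), $c=r(c_0)\sigma(y)y^{-1}$ for some $y\in Z(L)$. Then

$$z=y\,r(\tilde t)\tag{4}$$

satisfies $\varphi(z)=zc$ and has type $\lambda$. ∎

**Proof of the theorem.** Let $g\in\operatorname{Sht}(G,\mu,b)(S)$ and $z\in\operatorname{Sht}(Z,\lambda,c)(S)$. Since $z$ is central,

$$\varphi(gz)=gb\,zc=(gz)(bc).$$

At each geometric point $z\in\lambda(\xi)Z(B_{\rm dR}^+)$, so multiplication by $z$ carries the double coset of $\mu'(\xi)$ onto that of $(\mu'\lambda)(\xi)$. Also, $\mu'\le\mu$ if and only if $\mu'\lambda\le\mu\lambda$. By (1), we obtain a map

$$\operatorname{Sht}(G,\mu,b)\times\operatorname{Sht}(Z,\lambda,c)\to\operatorname{Sht}(G,\mu\lambda,bc),\qquad(g,z)\mapsto gz.$$

*The fibres are the $\underline{Z(\mathbb Q_p)}$-orbits.* The map is constant on orbits. Conversely, suppose $gz=g'z'$. Then $a=z/z'$ is $\varphi$-invariant and of trivial type, so $a\in\underline{Z(\mathbb Q_p)}(S)$ by Lemma 1. We have $(g',z')=(ga,a^{-1}z)$.

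*The map is locally surjective.* Let $h\in\operatorname{Sht}(G,\mu\lambda,bc)(S)$. Pass to the pro-étale cover $\varprojlim_{E'}S^\sharp\otimes_{\breve E}E'$, where $E'$ runs over the finite extensions of $\breve E$ in $C$. This cover lies over $C$, so Lemma 2 provides a point $z$ on it. The calculation above, applied to $z^{-1}$, shows that $hz^{-1}$ is a point of $\operatorname{Sht}(G,\mu,b)$. Then $h$ is the image of $(hz^{-1},z)$.

The map therefore induces an isomorphism on the sheaf quotient. We have $J_{bc}=J_b$ because $c$ is central. Equivariance is the identity $(\gamma gj^{-1})z=\gamma(gz)j^{-1}$. By (2), compatibility with the descent data is the identity $\varphi(g)\varphi(z)=\varphi(gz)$. ∎

## 4. Complement: the Weil action and the Lubin–Tate tower

This section is not needed for the theorem. Nguyen derives his cohomological application using a Künneth formula, derived coinvariants and Chen's computation for tori. We read it off from (3) instead.

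Say that $w\in W_E$ has degree $m$ if it acts on $L$ as $\sigma^{fm}$. A point of $\operatorname{Sht}(G,\mu,b)_C$ consists of a structure map $\iota:C\to R^\sharp$ and an element $g$ as in (1). By (2), the Weil action is

$$w\cdot(\iota,g)=(\iota\circ w^{-1},\ \varphi^{-fm}(g)).\tag{5}$$

Normalize $\operatorname{Art}_E:E^\times\xrightarrow{\sim}W_E^{\rm ab}$ so that uniformizers go to geometric Frobenius elements. With $r$ as in Step 3, put

$$\rho=r\circ\operatorname{Art}_E^{-1}:W_E\to Z(\mathbb Q_p)\subset G(\mathbb Q_p).$$

We use classical Lubin–Tate theory [LT] in the following form. Let $Q(X)=X^q+\pi X$. Choose $\epsilon_k\in\mathcal O_C$ with $\epsilon_0\ne0$, $Q(\epsilon_0)=0$ and $Q(\epsilon_{k+1})=\epsilon_k$. Then $|\epsilon_k|^{q^k(q-1)}=|\pi|$. For each $w$ of degree $m$ there is a series $h\in X\mathcal O_E[[X]]$, commuting with $Q$ under composition, such that

$$w(\epsilon_k)=h(\epsilon_k)\ \text{ for all }k,\qquad \operatorname{Art}_E^{-1}(w)=\pi^{-m}h'(0).$$

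**Proposition 3.** *There is a $G(\mathbb Q_p)\times J_b(\mathbb Q_p)$-equivariant isomorphism*

$$\Psi:\operatorname{Sht}(G,\mu,b)_C\xrightarrow{\ \sim\ }\operatorname{Sht}(G,\mu\lambda,bc)_C$$

*such that $w\circ\Psi=\Psi\circ\rho(w)\circ w$ for all $w\in W_E$.*

*Proof.* The construction (3) works for any $\eta,x\in\mathbf W$ such that $\eta$ generates $\ker\theta$, $\Phi^k(\eta)\to\pi$, $\Phi(x)=\eta x$ and $\bar x\ne0$. We make the choice that gives the Lubin–Tate period, as in Colmez [Co].

Let $\epsilon=(\epsilon_k\bmod\pi)_k$, an element of $\varprojlim_{a\mapsto a^q}\mathcal O_C/\pi=\mathcal O_{C^\flat}$. It satisfies $|\epsilon|^{q-1}=|\varpi|$. For $k\ge1$, applying $Q$ turns a congruence modulo $\pi^k$ into one modulo $\pi^{k+1}$. So $\Phi^{-1}\circ Q$ is a contraction on the set of lifts of $\epsilon$ to $\mathbf W$. Let $x$ be its unique fixed point, and put $\eta=\pi+x^{q-1}$.

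Then $\Phi(x)=Q(x)=\eta x$. Also $\Phi^k(x)=Q^{\circ k}(x)\in(\pi,x)^{k+1}$ tends to $0$, so $\Phi^k(\eta)\to\pi$. For every $k$,

$$\theta(x)=Q^{\circ k}\bigl(\theta(\Phi^{-k}x)\bigr)\equiv Q^{\circ k}(\epsilon_k)=\epsilon_0\pmod{\pi^{k+1}}.$$

Hence $\theta(\eta)=\pi+\epsilon_0^{q-1}=0$. The quotient $\eta/(\pi-[\varpi])$ is a unit modulo $\pi$, hence a unit. So $\eta$ generates $\ker\theta$.

Define $t$ and $z$ from this pair by (3) and (4). Both $w(x)$ and $h(x)$ are lifts of $w(\epsilon)$ fixed by $\Phi^{-1}\circ Q$, so they are equal. Therefore

$$w(t)=\lim_k\pi^{-k}h(\Phi^kx)=h'(0)\,t,\qquad \Phi^{-m}w(t)=\operatorname{Art}_E^{-1}(w)\,t.$$

Since $\varphi^{-fm}w$ fixes $y\in Z(L)$, we get $\varphi^{-fm}w(z)=\rho(w)z$. Equivalently,

$$\varphi^{-fm}(z)=\rho(w)\,w^{-1}(z).\tag{6}$$

Put $\Psi(\iota,g)=(\iota,g\,\iota(z))$, where $\iota(z)$ is the pullback of $z$ along $\iota$. This map is equivariant, and its inverse is division by $\iota(z)$. Equations (5) and (6) give $w\circ\Psi=\Psi\circ\rho(w)\circ w$. ∎

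Now let $E=F$ be unramified over $\mathbb Q_p$, and let $G=\operatorname{Res}_{F/\mathbb Q_p}\mathrm{GL}_n$. Let $\Sigma\subset\operatorname{Gal}(F/\mathbb Q_p)\setminus\{1\}$. Let $\mu_\Sigma$ have signature $(1,n-1)$ at the identity, $(n,0)$ at each $\tau\in\Sigma$, and $(0,n)$ elsewhere.

Write $(\mathcal M_K^\Sigma)_K$ for the tower of quotients of the basic shtuka space for $\mu_\Sigma$ by compact open subgroups $K\subset G(\mathbb Q_p)$. These are the Rapoport–Zink towers of [N, §7], and $\Sigma=\emptyset$ gives the Lubin–Tate tower. In each case $J_b(\mathbb Q_p)=D^\times$ for the same division algebra $D$. For $\ell\ne p$ and an irreducible smooth $\overline{\mathbb Q}_\ell$-representation $\delta$ of $D^\times$, put

$$H^j_\Sigma[\delta]=\varinjlim_K\operatorname{Hom}_{D^\times}\bigl(H^j_c(\mathcal M^\Sigma_{K,C},\overline{\mathbb Q}_\ell),\delta\bigr).$$

**Corollary 4.** *In every degree $j$, the representation $H^j_\Sigma[\delta]$ of $\mathrm{GL}_n(F)\times W_F$ is obtained from $H^j_\emptyset[\delta]$ by composing the action of each $w\in W_F$ with that of the central element*

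$$\rho(w)=\prod_{\tau\in\Sigma}\tau^{-1}\bigl(\operatorname{Art}_F^{-1}(w)\bigr).$$

*In particular, the two vanish together. If $H^j_\emptyset[\delta]\cong\Pi\boxtimes\mathcal L$ and $\Pi$ has central character $\omega$, then*

$$H^j_\Sigma[\delta]\cong\Pi\boxtimes\Bigl(\mathcal L\otimes\prod_{\tau\in\Sigma}\omega\circ\tau^{-1}\circ\operatorname{Art}_F^{-1}\Bigr).$$

*Proof.* Here $Z=T$, and the basis cocharacter at $\tau$ is $\tau^{-1}\circ\lambda_0$. So $\mu_\Sigma=\mu_\emptyset\lambda$, where $\lambda=r\circ\lambda_0$ and $r(a)=\prod_{\tau\in\Sigma}\tau^{-1}(a)$. Multiplication by the central element $c$ takes the basic class for $\mu_\emptyset$ to the basic class for $\mu_\Sigma$. Divide the isomorphism of Proposition 3 by $K$ and take cohomology. ∎

For a lift $\tilde\tau\in\Gamma$ of $\tau$, the map $\tau^{-1}\circ\operatorname{Art}_F^{-1}$ is the conjugate reciprocity map $w\mapsto\operatorname{Art}_F^{-1}(\tilde\tau^{-1}w\tilde\tau)$. This is how we read the symbol ${}^\tau\mathrm{rec}_F^{-1}$ of [N].

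Boyer [B] computed the Lubin–Tate side. In the notation and normalization of [N, §7], take $n=ds$, an irreducible cuspidal representation $\pi_0$ of $\mathrm{GL}_d(F)$, and $\delta=\pi_0[s]_D$. The nonzero groups are then

$$\mathrm{LT}_{\pi_0}(s,i)\boxtimes\mathcal L(\pi_0)\,|\cdot|^{-\frac{s(d+1)-2(i+1)}2},\qquad 0\le i<s.$$

Inserting these in Corollary 4 gives the formula of [N, Théorème 1.2]. There the $i$-th group is labelled by $n-1-i$, its degree in vanishing cycles; with compact supports the degree is the Poincaré dual one, $n-1+i$. Corollary 4 holds in every degree and does not depend on how Boyer's result is normalized.
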